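\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pl}{\partial}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title[Fiberwise convergence on collapsing $K3$ surfaces]{A short proof of fiberwise convergence for Hermitian-Yang-Mills connections on collapsing $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Datar and Jacob that Hermitian-Yang-Mills connections on a stable $SU(n)$ bundle over a collapsing elliptic $K3$ surface converge to a flat connection on the generic fiber. The Poincar\'e-Lelong formula shows that no energy concentrates at a smooth fiber on which the bundle is semi-stable, and the Gram-Schmidt process supplies a gauge in which the connections converge. The argument also determines the exceptional fibers, identifies the limit on all the others, and requires no subsequence.
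\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior of Hermitian-Yang-Mills (HYM) connections on an elliptic $K3$ surface whose fibers are shrinking. The degeneration of the Ricci-flat metrics is well understood through the work of Gross-Wilson \cite{GW}, Tosatti \cite{To} and Gross-Tosatti-Zhang \cite{GTZ}. Guided by mirror symmetry, Fukaya \cite[Conjecture 5.5]{Fuk} predicted that Yang-Mills connections for such metrics become flat on most fibers. Datar and Jacob \cite{DJ} established this for a fixed holomorphic bundle, and our aim is to give a simpler proof of their theorem.

We keep their setting. Let $\pi:X\to\PP^1$ be an elliptic $K3$ surface, not necessarily projective, with fibers $E_x=\pi^{-1}(x)$. Fix K\"ahler forms $\omega_{\PP^1}$ and $\omega_X$, and denote by $\omega_t$ the Ricci-flat K\"ahler form cohomologous to $\pi^*\omega_{\PP^1}+t^2\omega_X$. Let $V$ be a holomorphic $SU(n)$ bundle with metric $H_0$ and Chern connection $\Xi$, and suppose $V$ is $\omega_{t_i}$-stable for a sequence $t_i\to0$. For a complex gauge transformation $g$ and a unitary connection $A$, we write $g(A)$ for the unitary connection with $(0,1)$ part $g\circ\db_A\circ g^{-1}$. By \cite{Don85,UY}, the orbit of $\Xi$ contains a connection $\Xi_i$, unique up to unitary gauge, with
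\[
F_{\Xi_i}\wedge\omega_{t_i}=0,\qquad F_{\Xi_i}^{0,2}=0 .
\]

Suppose $E=\CC/(\ZZ+\tau\ZZ)$ is a smooth fiber on which $V$ is semi-stable. By Atiyah's classification \cite{At}, $V|_E$ is filtered by subbundles whose successive quotients are line bundles $\cO_E(q_j-0)$, $1\le j\le n$. The points $q_j$ are unique up to order. Lifting them to $\CC$, we obtain a flat connection
\begin{equation}\label{limit}
A_0=\frac{\pi}{{\rm Im}\,\tau}\big(\diag(\bar q_1,\dots,\bar q_n)\,dz-\diag(q_1,\dots,q_n)\,d\bar z\big)
\end{equation}
on $E\times\CC^n$, whose holomorphic structure is that of $\bigoplus_j\cO_E(q_j-0)$. Its unitary gauge class depends only on $V|_E$.

\begin{thm}\label{main}
Let $Z$ be the set of $x\in\PP^1$ for which $E_x$ is singular or $V|_{E_x}$ is not semi-stable.
\begin{enumerate}
\item The set $Z$ is finite. If $x\notin Z$ and $E=E_x$, then the whole sequence $\Xi_i|_E$ converges smoothly to $A_0$, modulo unitary gauge transformations.
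\item Suppose in addition that $V|_E\cong\bigoplus_{j}\cO_E(q_j-0)$ with the $q_j$ distinct, and write $\Xi_i|_E=e^{s_i}(A_0)$ with $s_i$ Hermitian. Then, with no further change of gauge,
\[
\|\Xi_i|_E-A_0\|_{L^2_1(E)}\to0 .
\]
\end{enumerate}
\end{thm}

The norm in (2) is defined by $H_0$, $A_0$ and a flat metric on $E$. Since $\Xi_i$ is determined only up to unitary gauge, a statement like (2) presupposes a normalization, and ours is the one used in \cite[Sections 5 and 6]{DJ}. There $H_0|_E$ is the standard metric on $E\times\CC^n$, and the form $e^{s_i}(A_0)$ is reached by polar decomposition. It holds automatically when $\Xi|_E=A_0$ and $\Xi_i$ is the usual representative $e^{s_i}(\Xi)$.

Theorem \ref{main} contains \cite[Theorem 1.1]{DJ}. In that result the finite set comes from a bubbling argument and depends on the sequence, the smooth convergence is subsequential, and the limit is identified only when the $q_j$ are distinct. Our set $Z$ depends only on $\pi$ and $V$, which confirms a hope expressed in \cite[Section 4]{DJ}. No smooth fiber can be removed from $Z$, by \eqref{CW} below. When $V$ has a spectral cover in the sense of Friedman-Morgan-Witten \cite{FMW}, the $q_j$ are its points of intersection with a generic fiber, so the convergence in \cite[Corollary 1.2]{DJ} follows as well.

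The proof rests on one identity. On a semi-stable fiber $E_x$, a metric $H$ turns the filtration into a unitary frame, in which the Chern connection differs from $A_0$ by a triangular matrix and its adjoint. A weighted square norm $N_x(H)\ge0$ of this matrix is Donaldson's functional of the fiber. If $G_x\ge0$ denotes the pullback of the logarithmic kernel of $\PP^1$ with pole at $x$, and
\[
\Phi_x(H)=\int_XG_x\Tr(F_H\wedge F_H)+4\pi N_x(H),
\]
then $\Phi_x(H)-\Phi_y(H)$ does not depend on $H$. For the HYM metrics, averaging over the base produces points $y$ at which $\Phi_y$ is uniformly bounded. Hence $\Phi_x$ is bounded for every $x\notin Z$, and the energy over a disc of radius $r$ about $x$ is $O(1/|\log r|)$. The small energy estimate then gives convergence in the same triangular frame.

For comparison, the proof in \cite{DJ} analyzes two kinds of bubbles in the manner of Dostoglou-Salamon \cite{DS}, using Uhlenbeck compactness, the limit of the rescaled metrics, and Wehrheim's energy quantization on $\CC\times E$ \cite{We}. It then proves a gauge fixing theorem by a continuity method along the Yang-Mills flow, using R\aa de's convergence theorem \cite{Ra}, the implicit function theorem and Moser iteration. None of these steps is needed here. Apart from linear elliptic theory, our analytic input consists of the three standard estimates recalled in Section \ref{metrics}.

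Several of our ingredients are borrowed. The functional, its expression through the second fundamental forms of a filtration, and the use of the Poincar\'e-Lelong formula to pass from a surface to a curve all come from Donaldson's paper \cite{Don85}, which builds on Bott-Chern \cite{BC}; see also \cite[Chapter VI]{Ko}. We prove the formulas we need. What we add is their use to exclude bubbling in the collapsing limit. The rescaling in Lemma \ref{curv} is the one in \cite{DJ}, and \eqref{poincare} is an $L^4$ version of the Poincar\'e inequality found there. Bubbling sets have been identified algebraically in non-collapsing problems by Sibley-Wentworth \cite{SW}, who also use Bott-Chern forms, and by Klemyatin \cite{Kl}.

We treat only convergence along the fibers. Convergence on the total space was obtained under further hypotheses by Datar-Jacob-Zhang \cite{DJZ}, who allow the holomorphic structure to vary and rely on the gauge fixing theorem of \cite{DJ}. For certain rank two bundles over a product of elliptic curves, Fu-Zhang \cite{FZ} give exponentially accurate asymptotics.

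Section \ref{metrics} relates the curvature along the fibers to the energy. Section \ref{gauge} introduces the triangular gauge, Section \ref{bubbling} rules out bubbling, and Section \ref{convergence} completes the proof.

\section{Collapsing metrics and small energy}\label{metrics}

In this section we derive two consequences of the energy bound. Let $Z_\pi$ be the finite set of critical values of $\pi$. We use the following known results.

\begin{enumerate}
\item[(a)] On each compact subset of $X\setminus\pi^{-1}(Z_\pi)$ there is a constant $C$ such that, for $0<t\le1$,
\[
C^{-1}(\pi^*\omega_{\PP^1}+t^2\omega_X)\le\omega_t\le C(\pi^*\omega_{\PP^1}+t^2\omega_X).
\]
See \cite{To}, \cite[Lemma 4.1]{GTZ} and \cite[Lemma 2.1]{TZ}.
\item[(b)] If a Ricci-flat K\"ahler metric on the unit ball of $\CC^2$ lies between $C^{-1}$ and $C$ times the Euclidean metric, then its $C^m$ norm on the ball of radius $1/2$ is bounded in terms of $C$ and $m$. See \cite{HT} and \cite[Lemma 2.2]{TZ}.
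\item[(c)] Consider a family of metrics on a ball $B\subset\mathbb R^4$, uniformly equivalent to the Euclidean metric and bounded in every $C^m$. There are constants $\epsilon>0$ and $C_m$ such that an $SU(n)$ connection $A$ which is anti-self-dual for one of these metrics, and has $\|F_A\|_{L^2(B)}\le\epsilon$, satisfies $|\nabla_A^mF_A|\le C_m\|F_A\|_{L^2(B)}$ on $\frac12B$. This is Uhlenbeck's small energy estimate; see \cite{Uh} and \cite[Section 2.3]{DK}.
\end{enumerate}

It is convenient to fix the holomorphic structure and vary the metric. If $\Xi_i=g_i(\Xi)$, put $H_i=H_0(g_i\,\cdot,g_i\,\cdot)$. Then $g_i$ is an isometry which carries the Chern connection of $H_i$ to $\Xi_i$. These connections are anti-self-dual, so
\begin{equation}\label{energy}
e_i:=\Tr(F_{H_i}\wedge F_{H_i})=|F_{H_i}|^2_{\omega_{t_i}}\,dV_{\omega_{t_i}}\ge0,\qquad \int_Xe_i=8\pi^2c_2(V).
\end{equation}
Let $\mu_i=\pi_*e_i$, a positive measure on $\PP^1$. Let
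\[
\delta(x,w)=\frac{|x-w|}{\sqrt{1+|x|^2}\sqrt{1+|w|^2}}\le1
\]
be the chordal distance on $\PP^1$, and $D_r(x)$ the disc $\{w:\delta(x,w)<r\}$. Over a compact subset of $\PP^1\setminus Z_\pi$, the restrictions of $\omega_X$ to the fibers are uniformly equivalent to flat metrics of unit area, and either may be used for norms on the fibers.

\begin{lem}\label{curv}
Let $U\subset\PP^1\setminus Z_\pi$ be a closed disc, and let $x\notin Z_\pi$.
\begin{enumerate}
\item There is a constant $C$ such that
\[
\int_U\big\|F_{H_i}|_{E_y}\big\|^2_{L^2(E_y)}\,\omega_{\PP^1}(y)\le Ct_i^2 .
\]
\item If $\mu_i(D_{\sqrt{t_i}}(x))\to0$, then $F_{H_i}|_{E_x}$ and each of its covariant derivatives along $E_x$ tend to zero uniformly.
\end{enumerate}
\end{lem}

\begin{proof}
By (a), on $\pi^{-1}(U)$ we have $\big|F_{H_i}|_{E_y}\big|\le Ct_i^2|F_{H_i}|_{\omega_{t_i}}$ and $\omega_X\wedge\pi^*\omega_{\PP^1}\le Ct_i^{-2}dV_{\omega_{t_i}}$. Together with \eqref{energy}, this gives (1).

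For (2), choose holomorphic coordinates $(w,z)$ centered at a point of $E_x$, with $w$ pulled back from the base, and put $\lambda_i(w,z)=(t_iw,z)$. By (a), the Ricci-flat metrics $t_i^{-2}\lambda_i^*\omega_{t_i}$ are uniformly equivalent to the Euclidean metric on a fixed ball. By (b), they are bounded in every $C^m$ on a smaller ball. The connections $\lambda_i^*\Xi_i$ are anti-self-dual for these metrics. By conformal invariance, their energy on the ball is at most $\mu_i(D_{Ct_i}(x))$, which tends to zero. So (c) applies. Since $\lambda_i$ is the identity on $\{w=0\}$, and finitely many such balls cover $E_x$, the claim follows.
\end{proof}

\section{Triangular gauges over an elliptic curve}\label{gauge}

Throughout this section $W$ is a holomorphic bundle of rank $n$ and degree zero on $E=\CC/(\ZZ+\tau\ZZ)$. We integrate against $\ii\,dz\wedge d\bar z$, use the norm $|Y|^2=\Tr(YY^*)$ on matrices, and write $\|\cdot\|_p$ for the $L^p$ norm. For a metric $H$ on $W$, write $F_H=f\,dz\wedge d\bar z$, so that $f$ is Hermitian. If $P$ is the orthogonal projection onto a holomorphic subbundle $S$, the Chern-Weil formula gives
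\begin{equation}\label{CW}
2\pi\deg S+\|\db P\|_2^2=\int_E\Tr(Pf)\le\sqrt n\,\|f\|_1 .
\end{equation}
In particular, $W$ is semi-stable as soon as $\sqrt n\,\|f\|_1<2\pi$.

Now assume that $W$ is semi-stable. Fix a filtration with quotients $\cO_E(q_j-0)$, and write the connection \eqref{limit} as $A_0=Q\,d\bar z-Q^*dz$. A smooth splitting of the filtration identifies $W$ with $E\times\CC^n$ and its $\db$ operator with $\pl_{\bar z}+Q+\nu$, where $\nu$ is strictly upper triangular. On matrix valued functions, $A_0$ induces the commuting derivatives
\[
\nabla_{\bar z}=\pl_{\bar z}+[Q,\cdot\,],\qquad\nabla_z=\pl_z-[Q^*,\cdot\,].
\]

By the Gram-Schmidt process, every metric can be written uniquely as $H=k^*k$, where $k$ is smooth and upper triangular with positive diagonal. The map $k$ is an isometry from $(W,H)$ to $E\times\CC^n$ with its standard metric. It carries the Chern connection to
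\begin{equation}\label{defb}
A_0+b\,d\bar z-b^*dz,\qquad b=k\nu k^{-1}-(\nabla_{\bar z}k)k^{-1}.
\end{equation}
We call this the \emph{triangular gauge}. Indeed $b=D+\beta$, where $\beta$ is strictly upper triangular and $D$ is diagonal, with entries $-\pl_{\bar z}\log k_{jj}$. Note that $D$ has mean zero and $\pl_zD$ is real. The curvature of \eqref{defb} is given by
\begin{equation}\label{curvature}
f=\nabla_zb+(\nabla_zb)^*+[b,b^*],
\end{equation}
a formula which does not require $b$ to be triangular.

\begin{prop}\label{estimate}
There are constants $\epsilon_0,C>0$ such that
\[
\|f\|_2\le\epsilon_0\qquad\text{implies}\qquad\|b\|_4\le C\|f\|_2^{1/2}.
\]
They depend only on $n$, a bound for $|Q|$, and a compact subset of the upper half plane containing $\tau$. Moreover, if for a sequence of metrics on $W$ the curvature and each of its covariant derivatives tend to zero uniformly, then $b\to0$ smoothly.
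\end{prop}

\begin{proof}
Apply \eqref{CW} to the $j$-th member of the filtration. It has degree zero, and $|\db P|^2=\sum_{l\le j<m}|\beta_{lm}|^2$. Summing over $j$ gives
\begin{equation}\label{beta}
\|\beta\|_2^2\le C\|f\|_2 .
\end{equation}
Let $T(Y)$ denote the strictly upper triangular part of a matrix $Y$ plus half of its diagonal. As $\nabla_zb=\pl_zb-[Q^*,\beta]$ is upper triangular with real diagonal, we can solve \eqref{curvature} for it:
\begin{equation}\label{system}
\pl_zb=[Q^*,\beta]+T\big(f-[b,b^*]\big).
\end{equation}
Diagonal matrices commute, so $|[b,b^*]|\le C|\beta||b|$. Also, $b$ has the same mean as $\beta$. The embedding $L^{4/3}_1\subset L^4$, the elliptic estimate for $\pl_z$ and H\"older's inequality therefore give
\[
\|b\|_4\le C\big(\|\pl_zb\|_{4/3}+\|\beta\|_2\big)\le C\big(\|f\|_2+\|\beta\|_2+\|\beta\|_2\|b\|_4\big).
\]
By \eqref{beta}, the last term can be absorbed when $\epsilon_0$ is small. This proves the first claim.

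For the second, we now know that $b\to0$ in $L^4$. By \eqref{system}, $b\to0$ in $L^2_1\subset L^8$, and then in $L^4_1$. Suppose that $b\to0$ in $L^4_m$ for some $m\ge1$. This space is an algebra contained in $C^{m-1}$. Hence $[b,b^*]\to0$ in $L^4_m$, and the hypothesis on covariant derivatives implies that $f\to0$ in $L^4_m$. By \eqref{system} again, $b\to0$ in $L^4_{m+1}$.
\end{proof}

Next we define
\[
N(H)=\|b\|_2^2+\|D\|_2^2\ \ge0 .
\]
The following computation shows that $N$ is Donaldson's functional, up to an additive constant.

\begin{lem}\label{variation}
Along any smooth path of metrics on $W$,
\[
\frac{d}{ds}N(H)=\int_E\Tr\big(H^{-1}\dot H\,\ii F_H\big).
\]
\end{lem}

\begin{proof}
The matrix $\xi=\dot kk^{-1}$ is upper triangular, with real diagonal part $\xi_0$. In the triangular gauge $H^{-1}\dot H$ becomes $\xi+\xi^*$, so the right hand side equals $2\,{\rm Re}\int_E\Tr(\xi f)$. Differentiating \eqref{defb} gives
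\[
\dot b=-\nabla_{\bar z}\xi+[\xi,b],\qquad\dot D=-\pl_{\bar z}\xi_0 .
\]
Since $\xi$ and $\nabla_zb$ are both upper triangular, $\Tr(\xi\nabla_zb)=\Tr(\xi_0\pl_zD)$. Using \eqref{curvature} and integrating by parts, we find
\begin{align*}
\int_E\Tr(\xi f)&=\int_E\Tr(\xi_0\,\pl_zD)+\int_E\Tr\big(\xi\,\nabla_{\bar z}b^*+[\xi,b]\,b^*\big)\\
&=\int_E\Tr(\dot D^*D)+\int_E\Tr(\dot b\,b^*).
\end{align*}
Twice the real part of this is the derivative of $N$.
\end{proof}

\section{Absence of bubbling}\label{bubbling}

We now return to $X$ and show that energy can concentrate only over $Z$. The finiteness of $Z$ is an instance of the openness of semi-stability. We include a proof because $X$ need not be projective.

\begin{lem}\label{finite}
The set $Z$ is finite.
\end{lem}

\begin{proof}
By Lemma \ref{curv}(1) and \eqref{CW}, every disc in $\PP^1\setminus Z_\pi$ contains a point outside $Z$. Thus $\PP^1\setminus Z$ is infinite.

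Put $\cW=\bigoplus_m\Lambda^mV$. On a smooth fiber $E$, the bundle $V$ fails to be semi-stable if and only if $\cW|_E$ has a nonzero holomorphic section which vanishes somewhere. Indeed, if $S\subset V|_E$ has positive degree, then the line bundle $\det S\subset\cW|_E$ has such a section. If instead $V|_E$ is semi-stable, then $\cW|_E$ is filtered with quotients that are line bundles of degree zero. A nonzero section then induces a nonzero section of one of these quotients, and so vanishes nowhere.

By Grauert's direct image and base change theorems \cite[Section I.8]{BHPV}, the torsion-free sheaf $\pi_*\cW$ is a vector bundle on $\PP^1$, and its fiber at $y$ is $H^0(E_y,\cW)$ for all $y$ outside a finite set $Z'\supset Z_\pi$. Let $\Sigma\subset X$ be the analytic set where the bundle map $\pi^*\pi_*\cW\to\cW$ is not injective. We have just seen that $Z$ and $\pi(\Sigma)$ agree outside $Z'$, so $\pi(\Sigma)\ne\PP^1$. By the proper mapping theorem $\pi(\Sigma)$ is analytic, hence finite.
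\end{proof}

For each $x\notin Z$, make the choices of Section \ref{gauge} for $V|_{E_x}$, and put $N_x(H)=N(H|_{E_x})$. No regularity in $x$ is required. We only arrange that $\tau$ and $Q$ stay in compact sets when $x$ stays in a compact subset of $\PP^1\setminus Z_\pi$, which is done by lifting the $q_j$ to a fundamental parallelogram. For $x\in\PP^1$ let
\[
G_x=-\log\delta(x,\pi(\cdot))^2,
\]
a nonnegative integrable function on $X$. For $x\notin Z$ and a metric $H$ on $V$, define
\[
\Phi_x(H)=\int_XG_x\Tr(F_H\wedge F_H)+4\pi N_x(H).
\]

\begin{lem}\label{identity}
For $x,y\notin Z$, the difference $\Phi_x(H)-\Phi_y(H)$ is independent of $H$.
\end{lem}

\begin{proof}
Take a smooth path of metrics, and let $R=\Tr(H^{-1}\dot H\,\ii F_H)$, a smooth $(1,1)$-form on $X$. Since $\dot F_H=\db\pl_H(H^{-1}\dot H)$, the Bianchi identity gives
\[
\frac d{ds}\Tr(F_H\wedge F_H)=2\,\db\pl\Tr(H^{-1}\dot HF_H)=2\,\ii\pl\db R .
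\]
The function $G_y-G_x$ is $\log|\varphi|^2$ for a meromorphic function $\varphi$ on $X$ with divisor $E_x-E_y$. So $\ii\pl\db(G_y-G_x)=2\pi([E_x]-[E_y])$, by the Poincar\'e-Lelong formula. Using Lemma \ref{variation}, we conclude that
\begin{align*}
\frac d{ds}\int_X(G_y-G_x)\Tr(F_H\wedge F_H)&=4\pi\Big(\int_{E_x}R-\int_{E_y}R\Big)\\
&=4\pi\frac d{ds}\big(N_x(H)-N_y(H)\big).\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{nobubble}
For each $x\notin Z$ there is a constant $C_x$ such that, for all large $i$ and all $0<r<1$,
\[
\mu_i(D_r(x))\le\frac{C_x}{|\log r|}.
\]
\end{prop}

\begin{proof}
Fix a closed disc $U\subset\PP^1\setminus Z$. The integral $\int_UG_y\,\omega_{\PP^1}(y)$ is a bounded function on $X$. By Fubini's theorem, \eqref{energy} and Lemma \ref{curv}(1),
\[
\int_U\Big(\int_XG_y\,e_i+t_i^{-2}\big\|F_{H_i}|_{E_y}\big\|^2_{L^2(E_y)}\Big)\,\omega_{\PP^1}(y)\le C .
\]
Hence there are points $y_i\in U$ at which the expression in parentheses is bounded independently of $i$. For large $i$, Proposition \ref{estimate} applies on $E_{y_i}$ and bounds $N_{y_i}(H_i)$. Thus $\Phi_{y_i}(H_i)\le C$.

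We compare $H_i$ with the first metric $H_1$ of the sequence. Since $G_{y_i}$, $e_1$ and $N_{y_i}$ are nonnegative, $\Phi_{y_i}(H_1)\ge0$. Lemma \ref{identity} now gives
\[
\int_XG_x\,e_i\le\Phi_x(H_i)=\Phi_x(H_1)+\Phi_{y_i}(H_i)-\Phi_{y_i}(H_1)\le\Phi_x(H_1)+C .
\]
The proposition follows, because $G_x\,e_i\ge0$ everywhere and $G_x\ge2|\log r|$ over $D_r(x)$.
\end{proof}

\section{Convergence}\label{convergence}

It remains to assemble these results, and then to pass from the triangular gauge to the Hermitian one.

\begin{proof}[Proof of Theorem \ref{main}(1)]
The set $Z$ is finite by Lemma \ref{finite}. Let $x\notin Z$ and $E=E_x$. Proposition \ref{nobubble} shows that $\mu_i(D_{\sqrt{t_i}}(x))\to0$. By Lemma \ref{curv}(2), the curvature of $H_i|_E$ and all its covariant derivatives tend to zero. In the triangular gauge, $\Xi_i|_E$ is $A_0+b_i\,d\bar z-b_i^*dz$, and $b_i\to0$ smoothly by Proposition \ref{estimate}.
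\end{proof}

The endomorphisms $s_i$ in part (2) are not assumed to be bounded, and we do not attempt to bound them. We use instead an inequality familiar from the perturbation theory of the polar decomposition. For any positive Hermitian matrix $g$ and any matrix $Y$,
\begin{equation}\label{matrix}
|Yg^{-1}|\le|g^{-1}Y+Yg^{-1}|.
\end{equation}
Indeed, in an orthonormal eigenbasis of $g$ with eigenvalues $\lambda_j>0$, the two matrices have entries $\lambda_l^{-1}Y_{jl}$ and $(\lambda_j^{-1}+\lambda_l^{-1})Y_{jl}$.

\begin{proof}[Proof of Theorem \ref{main}(2)]
Here we may take $\nu=0$. We drop the index $i$, put $g=e^{s}$, and write $\nabla$ for the derivative induced by $A_0$. The connection $\Xi_i|_E=g(A_0)$ is unitarily equivalent to the Chern connection of the metric $g^2$. Factor this metric as $g^2=k^*k$, as in Section \ref{gauge}. By part (1) the curvature tends to zero in $L^2$. So $b=-(\nabla_{\bar z}k)k^{-1}\to0$ in $L^4$, by Proposition \ref{estimate}.

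We first show that $\theta:=(\nabla k)k^{-1}$ tends to zero in $L^4$. As the $q_j$ are distinct, $\cO_E(q_j-q_l)$ has no nonzero holomorphic section for $j\neq l$. The kernel of the elliptic operator $\nabla_{\bar z}$ therefore consists of the constant diagonal matrices, and
\begin{equation}\label{poincare}
\|Y\|_{L^4_1}\le C\|\nabla_{\bar z}Y\|_4
\end{equation}
whenever the diagonal of $Y$ has mean zero. Choose a constant positive diagonal matrix $c$ so that the diagonal entries of $\kappa=kc$ have mean one. Then $\nabla_{\bar z}\kappa=-b\kappa$. By \eqref{poincare} and the embedding $L^4_1\subset C^0$,
\[
\|\kappa-I\|_{L^4_1}\le C\|b\|_4\big(1+\|\kappa-I\|_{L^4_1}\big).
\]
Hence $\kappa\to I$ in $L^4_1$ and uniformly, and $\theta=(\nabla\kappa)\kappa^{-1}\to0$ in $L^4$.

Next we transfer this estimate to $g$. The matrix $u=gk^{-1}$ is unitary, and $g^{-1}=k^{-1}u^{-1}=u(k^*)^{-1}$. Differentiating $g^2=k^*k$ in a real direction, we get
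\[
g^{-1}\nabla g+(\nabla g)g^{-1}=g^{-1}\,\nabla(k^*k)\,g^{-1}=u(\theta^*+\theta)u^{-1}.
\]
So $|(\nabla g)g^{-1}|\le2|\theta|$ by \eqref{matrix}. Now
\[
g(A_0)-A_0=a\,d\bar z-a^*dz,\qquad a=-(\nabla_{\bar z}g)g^{-1},
\]
and therefore $a\to0$ in $L^4$.

Finally we estimate the derivative of $a$. The matrix $Y=\nabla_z\nabla_{\bar z}g$ is Hermitian because $A_0$ is flat, and
\[
\nabla_za=-Yg^{-1}+(\nabla_{\bar z}g)g^{-1}(\nabla_zg)g^{-1}=-Yg^{-1}+O(|\theta|^2),
\]
with a constant independent of $g$. By \eqref{curvature}, with $a$ in place of $b$, the curvature $f\,dz\wedge d\bar z$ of $g(A_0)$ satisfies
\[
f=-\big(Yg^{-1}+g^{-1}Y\big)+O(|\theta|^2).
\]
A second use of \eqref{matrix} gives $|\nabla_za|\le|f|+C|\theta|^2$. The elliptic estimate for $\nabla_z$ now yields
\[
\|a\|_{L^2_1}\le C\big(\|a\|_2+\|f\|_2+\|\theta\|_4^2\big)\to0 .\qedhere
\]
\end{proof}

\end{document}
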